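\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\newcommand{\OO}{\mathcal O}
\newcommand{\GG}{\mathcal G}
\newcommand{\VV}{\mathbf V}
\newcommand{\Rob}{\mathcal R}
\newcommand{\m}{\mathfrak m}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fB}{\mathfrak B}
\newcommand{\eps}{\varepsilon}
\newcommand{\Drig}{D_{\mathrm{rig}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}

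\title[The local Langlands correspondence over $\F_p(\!(u)\!)$]{The $p$-adic local Langlands correspondence with characteristic $p$ coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the $p$-adic local Langlands correspondence for $\GL_2(\Q_p)$ to Banach representations over local fields of characteristic $p$, for every prime $p$. The Banach representation has smooth vectors exactly when the Galois representation is finitely ramified. For odd $p$, it receives a non-zero map from a locally analytic principal series exactly when the Galois representation is trianguline.
\end{abstract}

\maketitle

\section{Introduction}

The $p$-adic local Langlands correspondence matches two-dimensional representations of $\GG:=\Gal(\overline\Q_p/\Q_p)$ with unitary Banach representations of $G:=\GL_2(\Q_p)$. With coefficients in a finite extension of $\Q_p$, it was constructed by Colmez~\cite{Co2}, and shown to be bijective by Pa\v{s}k\=unas~\cite{Pa1} for $p\geq5$ and by Colmez--Dospinescu--Pa\v{s}k\=unas~\cite{CDP} in general.

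Deformation spaces also have points valued in local fields of characteristic $p$, and such Galois representations occur at the boundary of the eigencurve~\cite{AIP}, \cite{JN}. It is natural to ask for the correspondence at these points, which to our knowledge has not been established. We prove the following:

\begin{mainthm}\label{A}
Let $p$ be any prime and let $L$ be a finite extension of $\F_p(\!(u)\!)$. Every absolutely irreducible admissible unitary $L$-Banach representation of $G$ has a central character and a reduction of finite length. Colmez's functor gives a bijection between the isomorphism classes of those which are non-ordinary and the isomorphism classes of absolutely irreducible continuous representations $\GG\rightarrow\GL_2(L)$.
\end{mainthm}

We write $V\mapsto\Pi(V)$ for the inverse bijection. In characteristic $0$, most applications of the correspondence rest on two further facts. The first is that $\Pi(V)$ has locally algebraic vectors if and only if $V$ is de Rham with distinct weights. Over $L$, the part of locally algebraic vectors is played by smooth vectors. We show that the part of de Rham representations is played by the \emph{finitely ramified} ones, that is, those on which some upper-numbering ramification group $\GG^\nu$ acts trivially.

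\begin{mainthm}\label{B}
Let $V$ be an absolutely irreducible two-dimensional representation of $\GG$ over $L$. Then $\Pi(V)$ has a non-zero smooth vector if and only if $V$ is finitely ramified.
\end{mainthm}

These representations are listed in Theorem~\ref{thm: smooth}. The second fact is that trianguline representations correspond to completions of locally analytic principal series~\cite{Co3}, \cite{Co4}, \cite{LXZ}. Both notions make sense over $L$, by work of Bellovin~\cite{Be1}, \cite{Be2} on one side and of Gulotta~\cite{Gu} and Johansson--Newton~\cite{JN} on the other. Let $\Rob(\delta)$ be the rank-$1$ $(\varphi,\Gamma)$-module over the Robba ring attached to $\delta:\Q_p^\times\rightarrow L^\times$, and let $B(\delta_1,\delta_2)$ be the locally analytic induction of $\delta_2\otimes\delta_1\eps^{-1}$.

\begin{mainthm}\label{C}
Assume $p\geq3$, and let $V$ be as in Theorem~\ref{B}. There is a non-zero continuous $G$-map $B(\delta_1,\delta_2)\rightarrow\Pi(V)$ if and only if there is an exact sequence
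\begin{equation}\label{eq: tri}
0\rightarrow\Rob(\delta_1)\rightarrow\Drig(V)\rightarrow\Rob(\delta_2)\rightarrow0.
\end{equation}
The pairs which occur are those with $\delta_1\delta_2$ unitary and $|\delta_1(p)|<1$, and each occurs for exactly one $V$.
\end{mainthm}

All three proofs use the projective generator $P$ of a block of representations of $G$, which Pa\v{s}k\=unas--Tung~\cite{PT} made into a module over a pseudodeformation ring. Each property of $\Pi(V)$ in question is detected by the support of a finite module built from $P$. We show that the relevant characteristic $p$ points lie in the closure of characteristic $0$ points, where the answer is known. Bellovin~\cite{Be3} also deforms to characteristic $0$ to prove that certain global trianguline representations over $L$ are modular; that result is the closest one to Theorem~\ref{C} that we know.

Theorem~\ref{A} is a fairly short deduction from~\cite{PT} and the flatness theorem of~\cite{BIP}, once the existence of central characters and inseparable descent are dealt with. Theorems~\ref{B} and~\ref{C} need more: the former uses the Emerton--Gee stack, and the latter uses Fredholm theory over pseudoaffinoid algebras. We do not determine the whole space of locally analytic vectors of $\Pi(V)$, nor do we show that $\Pi(V)$ is the universal completion of $B(\delta_1,\delta_2)$. The hypothesis $p\geq3$ in Theorem~\ref{C} is that of~\cite{Be1}, \cite{Be2}.

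The paper is organized as follows. Section~\ref{sec: banach} recalls the theory of blocks and proves the classification. Section~\ref{sec: ram} places finitely ramified representations on crystalline lifting rings and deduces Theorem~\ref{B}. Section~\ref{sec: tri} treats principal series.

\subsection*{Notation}
We put $K:=\GL_2(\Z_p)$ and let $Z$ be the center of $G$. Class field theory sends $p$ to a geometric Frobenius, so the cyclotomic character is $\eps(x)=x|x|$. We let $\OO$ be the ring of integers of a finite extension of $\Q_p$, with uniformizer $\varpi$ and residue field $k$. A \emph{coefficient field} is a local field $F$, of characteristic $0$ or $p$, with a local homomorphism $\OO\rightarrow\OO_F$; its uniformizer is written $u$. The letter $L$ is reserved for characteristic $p$. All representations and homomorphisms are continuous.

\section{Banach representations and pseudodeformation rings}\label{sec: banach}

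\subsection{Definitions}
A unitary $F$-Banach representation $\Pi$ of $G$, with stable open bounded lattice $\Theta$, is \emph{admissible} if $\Theta/u$ is. Equivalently, $\Theta^d:=\Hom_{\OO_F}(\Theta,\OO_F)$ is finitely generated over the noetherian ring $\OO_F[\![K]\!]$. The duality of~\cite{ST} does not depend on the characteristic of $F$. Thus these representations form an abelian category, and closed subrepresentations of $\Pi$ correspond to $u$-torsion-free quotients of $\Theta^d$. In particular, a topologically irreducible object has a division algebra of endomorphisms.

We call $\Pi$ \emph{absolutely irreducible} if it is topologically irreducible over every finite extension of $F$. It is then \emph{ordinary} if, over some finite extension, it is a subquotient of the continuous parabolic induction of a unitary character.

Let $\mathcal C(F)$ be the category of admissible unitary $\Pi$ which have a central character $\delta_\Pi$ and for which $\Theta/u$ has finite length. Colmez's exact functor $\mathrm V$ on smooth representations of finite length (\cite{Co2}; see~\cite[\S3]{Em2} for artinian coefficients) gives a contravariant exact functor
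\[ \VV(\Pi):=\Hom_{\OO_F}\Bigl(\varprojlim_n\mathrm V(\Theta/u^n),F\Bigr)\otimes\delta_\Pi\eps \]
from $\mathcal C(F)$ to finite-dimensional representations of $\GG$. It commutes with twists and with finite extension and restriction of scalars, and $\VV(\Ind(\chi_1\otimes\chi_2\eps^{-1}))=\chi_1$.

A character $\delta:\Q_p^\times\rightarrow\OO_L^\times$ can be written $\overline\delta\eta^2$, with $\overline\delta$ valued in the residue field. Here $\eta$ is valued in $L$ if $p$ is odd, and in $L^{1/2}$ if $p=2$. So after a finite extension and a twist, any central character over $L$ is the image of a character $\zeta:Z\rightarrow\OO^\times$, for suitable $\OO$. We call this step \emph{normalizing}.

\subsection{Blocks}
Fix $\zeta:Z\rightarrow\OO^\times$. Let $\mathfrak C$ be the category of Pontryagin duals of smooth $\OO$-torsion representations of $G$ which have central character $\zeta$ and are locally of finite length. Admissible representations are locally of finite length~\cite[Theorem 2.3.8]{Em1}. The category $\mathfrak C$ is a product of blocks $\mathfrak C_\fB$. Enlarging $k$, we always assume that the irreducible objects of the blocks under consideration are absolutely irreducible. Such blocks correspond to semisimple $\overline\rho:\GG\rightarrow\GL_2(k)$ with determinant $\overline{\zeta\eps}$ and absolutely irreducible constituents~\cite{Pa2}.

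Let $P$ be a projective envelope of the sum of the irreducible objects of $\mathfrak C_\fB$. Then $\Hom(P,-)$ is an equivalence from $\mathfrak C_\fB$ to compact $\End(P)$-modules. Let $R$ be the pseudodeformation ring of $\overline\rho$ with determinant $\zeta\eps$, and let $t:\GG\rightarrow R$ be the universal trace. Dualizing $\mathrm V$ and twisting by $\zeta\eps$ gives an exact covariant functor $\check{\mathrm V}$ on $\mathfrak C$ which commutes with inverse limits and satisfies $\check{\mathrm V}(\Theta^d)[1/u]=\VV(\Pi)$.

\begin{thm}[\cite{PT}; for (3) see also~\cite{CD}]\label{thm: PT}
For every $p$, there is a homomorphism from $R$ to the center of $\mathfrak C_\fB$, and the following hold for $M\in\mathfrak C_\fB$.
\begin{enumerate}
\item $\End(P)$ is a finite $R$-module.
\item For $g\in\GG$, the operator $g^2-t(g)g+\zeta\eps(g)$ kills $\check{\mathrm V}(M)$.
\item Every closed $\OO[\GG]$-submodule of $\check{\mathrm V}(M)$ is $\check{\mathrm V}(M')$ for a subobject $M'\subset M$. We have $\check{\mathrm V}(M)=0$ if and only if $\SL_2(\Q_p)$ acts trivially on $M$.
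\end{enumerate}
\end{thm}

By (1), $P/\m_RP$ has finite length. Hence $P$ is finitely generated over $R[\![K]\!]$ and $\check{\mathrm V}(P)$ is finite over $R$. For a \emph{point} $z:R\rightarrow\OO_F$ we put
\[ \Pi_z:=\Hom_R(P,F)\in\mathcal C(F),\qquad\text{so that}\qquad\VV(\Pi_z)=\check{\mathrm V}(P)\otimes_{R,z}F. \]
Let $V_z$ be the semisimple representation over $\overline F$ attached to $z$. The relation in (2), applied to $gh^{-1}$, gives its own polarization. So if $R$ acts on $\Pi$ through $z$, then $\VV(\Pi)$ is a module over the Cayley--Hamilton algebra of $z$. By~\cite[Theorems 2.12 and 2.22]{Ch}, its constituents are among those of $V_z$, and it is a direct sum of copies of $V_z$ if $V_z$ is irreducible.

We also need the correspondence in characteristic $0$.

\begin{thm}[\cite{CDP}, \cite{Co2}]\label{thm: char 0}
The bijection of Theorem~\ref{A} holds over finite extensions of $\Q_p$, and $\det V=\delta_{\Pi(V)}\eps$. The irreducible algebraic representations $W_\lambda$ of $\GL_2$ can be indexed by pairs $\lambda$ of distinct integers so that $\Hom_K(W_\lambda,\Pi(V))\neq0$ if and only if $V$ is crystalline with Hodge--Tate weights $\lambda$.
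\end{thm}

\subsection{Finiteness}

\begin{lemma}\label{lemma: fiber}
Let $A$ be a complete local noetherian $\OO_F$-algebra with finite residue field. Let $M\in\mathfrak C_\fB$ be non-zero, with a continuous action of $A$. Suppose that $M$ is $u$-torsion-free and that $M/\m_AM$ is dual to an admissible representation. Then there is a prime $\mathfrak n$ of $A_R:=R\widehat\otimes_\OO A$ such that $(A_R/\mathfrak n)[1/u]$ is a finite extension of $F$ and $M/\mathfrak nM$ is not killed by any power of $u$.
\end{lemma}
\begin{proof}
An admissible representation has a socle of finite length, so $M/\m_AM$ is a quotient of some $P^r$. By Theorem~\ref{thm: PT}(1) and Nakayama's lemma, $N:=\Hom(P,M)$ is finite over $A_R$. It is non-zero and $u$-torsion-free. Take for $\mathfrak n$ the contraction of a maximal ideal of $A_R[1/u]$ in the support of $N[1/u]$, and use that $\Hom(P,M/\mathfrak nM)=N/\mathfrak nN$.
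\end{proof}

\begin{prop}\label{prop: finite}
Let $\Pi$ be an absolutely irreducible admissible unitary representation over $F$.
\begin{enumerate}
\item If $\Theta^d\in\mathfrak C_\fB$, then $R$ acts on $\Pi$ through a point, and $\Theta/u$ has finite length.
\item If $F=L$, then $\Pi\in\mathcal C(L)$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $M:=\Theta^d$. We use two remarks. A quotient of $M$ which is not killed by a power of $u$ has a non-zero torsion-free quotient, so it is $M$ itself. A finite field extension $F'/F$ inside $\End_G(\Pi)$ is trivial, since $F'\otimes_FF'$ embeds in the division algebra $\End_G(\Pi\otimes F')$.

For (1), Lemma~\ref{lemma: fiber} with $A=\OO_F$ and these remarks show that $R$ acts by scalars. Then $M/u$ is a quotient of some $(P/\m_RP)^r$.

For (2), we may extend scalars freely. The center acts locally finitely on each $\Theta/u^n$. Since $M$ is indecomposable, after a finite extension $Z$ has a single generalized eigenvalue $\overline\zeta$, valued in the residue field $k$ of $L$. The torsion subgroup of $Z$ acts by $\overline\zeta$, because $\End_G(\Pi)$ has no nilpotents. So $Z$ acts on $\Pi$ by $\overline\zeta\delta$, for a character $\delta:Z\rightarrow1+\m_A$ and a continuous action of $A=\OO_L[\![t_1,t_2]\!]$ on $M$.

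Put $A':=A$ if $p$ is odd, and $A':=\OO_L[\![t_1^{1/2},t_2^{1/2}]\!]$ if $p=2$. Then $\delta$ has a square root valued in $A'$. Using it to twist $M\otimes_AA'$, we obtain an object $M'$ of $\mathfrak C$, where $\zeta$ is the Teichm\"uller lift of $\overline\zeta$. Apply Lemma~\ref{lemma: fiber} to a non-zero block component of $M'$, and put $\mathfrak p:=\mathfrak n\cap A$. Then $M'/\mathfrak pM'$, and hence $M/\mathfrak pM$, is not killed by a power of $u$. By the two remarks, $A$ acts by scalars, so $\Pi$ has a central character. After normalizing, $M$ lies in a single block and (1) applies.
\end{proof}

\subsection{The correspondence}

\begin{lemma}\label{lemma: hom}
Let $\Pi,\Pi_1,\Pi_2\in\mathcal C(F)$ have central character $\zeta$.
\begin{enumerate}
\item Every subrepresentation of $\VV(\Pi)$ is $\VV$ of a quotient of $\Pi$.
\item If $\VV$ kills no constituent of $\Pi_1\oplus\Pi_2$, then
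\[ \Hom_G(\Pi_1,\Pi_2)\xrightarrow{\sim}\Hom_\GG(\VV(\Pi_2),\VV(\Pi_1)). \]
\item If $\Pi_1$ is irreducible and $\VV(\Pi_1)\cong\VV(\Pi_2)\neq0$, then $\Pi_1$ is a constituent of $\Pi_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $N\subset\check{\mathrm V}(\Theta^d)$ be an $\OO_F[\GG]$-submodule. By Theorem~\ref{thm: PT}(3), and since $\check{\mathrm V}$ commutes with intersections, there is a smallest subobject $M'$ with $\check{\mathrm V}(M')=N$. For $a\in\OO_F$, the subobject $\{m\in M':am\in M'\}$ has the same property. Thus $M'$ is $\OO_F$-stable, and this proves (1).

Given $\alpha:\VV(\Pi_2)\rightarrow\VV(\Pi_1)$, write its graph as $\VV(\Pi_3)$ for a quotient $\Pi_3$ of $\Pi_1\oplus\Pi_2$. Then $\VV$ kills the kernel and cokernel of $\Pi_2\rightarrow\Pi_3$. In case (2) they vanish, and $\Pi_1\rightarrow\Pi_3\cong\Pi_2$ induces $\alpha$. Injectivity follows from exactness. In case (3), take $\alpha$ to be an isomorphism. Then $\Pi_1$ embeds in $\Pi_3$ and is not killed by $\VV$, so it is a constituent of $\Pi_2$.
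\end{proof}

\begin{prop}\label{prop: inj}
Let $\Pi\in\mathcal C(F)$ be absolutely irreducible with central character $\zeta$. If $\Pi$ is ordinary, then $\dim\VV(\Pi)\leq1$. Otherwise $\VV(\Pi)$ is absolutely irreducible of dimension $2$ and determinant $\zeta\eps$, it determines $\Pi$, and $R$ acts on $\Pi$ through $\tr\VV(\Pi)$.
\end{prop}
\begin{proof}
The first claim follows from exactness. In general, $R$ acts through a point $z$. By Lemma~\ref{lemma: hom}(1), $\VV(\Pi)$ is zero or absolutely irreducible, and in the latter case it is a constituent of $V_z$. If it is zero, $\SL_2(\Q_p)$ acts trivially, so $\Pi$ is a character, which is ordinary. If it is a character $\chi$, then $\Pi$ is a constituent of $\Ind(\chi\otimes\zeta\chi^{-1})$ by Lemma~\ref{lemma: hom}(3). In the remaining case $\VV(\Pi)\cong V_z$, and Lemma~\ref{lemma: hom}(2) shows that it determines $\Pi$.
\end{proof}

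The passage from characteristic $0$ to characteristic $p$ rests on the next lemma.

\begin{lemma}\label{lemma: closure}
Let $A$ be an $\OO$-flat complete local noetherian ring with finite residue field, carrying a representation $\GG\rightarrow\GL_2(A)$. A point $A\rightarrow\OO_L$ at which the representation is absolutely irreducible lies in the Zariski closure of the closed points of $\Spec A[1/p]$ at which it is absolutely irreducible.
\end{lemma}
\begin{proof}
The absolutely irreducible locus $U$ is open, so it contains a minimal prime below the given point. By flatness this prime lies in $U[1/p]$, which is Jacobson.
\end{proof}

\begin{prop}\label{prop: fibers}
Let $V$ be absolutely irreducible of dimension $2$ over $F$, with determinant $\zeta\eps$, and let $z:R\rightarrow\OO_F$ be its trace. Then $\Pi_z\neq0$. After a finite extension of $F$, all constituents of $\Pi_z$ are isomorphic to one absolutely irreducible $\Pi$, and $\VV(\Pi)\cong V$.
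\end{prop}
\begin{proof}
Extend scalars so that the constituents are absolutely irreducible. Since $R$ acts on them through $z$, each has $\VV$ equal to $V$ or to $0$. Suppose a character $\chi\circ\det$ occurs. It is the subobject in the extension
\[ 0\rightarrow\chi\circ\det\rightarrow\Ind(\chi\otimes\chi)\rightarrow\mathrm{St}\otimes\chi\rightarrow0, \]
which is non-split because $\mathbf P^1(\Q_p)$ has no non-zero bounded invariant measure. The quotient has absolutely irreducible reduction and one-dimensional $\VV$. So $R$ acts on it through a reducible point $z'\neq z$, and the action of $R$ splits the extension. This is a contradiction. Proposition~\ref{prop: inj} now gives the last claim.

It remains to show that $z$ is in the support of the finite $R$-module $\check{\mathrm V}(P)$. If $F$ has characteristic $0$, a non-zero map from $P$ to the dual of a lattice in $\Pi(V)$ embeds $\Pi(V)$ in $\Pi_z$, so this holds. If $F=L$, a lattice in $V$ gives a point of a framed deformation ring with determinant $\zeta\eps$. That ring is $\OO$-flat by~\cite{BIP}. Since supports are closed, Lemma~\ref{lemma: closure} reduces us to characteristic $0$.
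\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The first assertion is Proposition~\ref{prop: finite}. Homomorphisms commute with finite extension of scalars, so by normalizing and applying Proposition~\ref{prop: inj} we see that the map is well defined and injective.

Let $V$ be given. By normalizing and applying Proposition~\ref{prop: fibers}, we find a finite normal extension $L'/L$ and an absolutely irreducible $\Pi'$ over $L'$ with $\VV(\Pi')=V\otimes L'$. Its central character $\eps^{-1}\det V$ is $L$-valued, so we may view $\Pi'$ as an object of $\mathcal C(L)$. Let $\Pi$ be an irreducible subobject. The representation $\Pi'\otimes_LL'$ is filtered by conjugates of $\Pi'$, and these are isomorphic to $\Pi'$ by injectivity. Hence every constituent of $\Pi\otimes_LL'$ is $\Pi'$.

Now $\VV(\Pi)$ is a non-zero quotient of $V^{\oplus[L':L]}$, say $V^{\oplus m}$. Lemma~\ref{lemma: hom}(2), applied over $L'$, gives $\End_G(\Pi)\cong M_m(L)$. This is a division algebra, so $m=1$. Thus $\Pi\otimes_LL'\cong\Pi'$ and $\VV(\Pi)\cong V$.
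\end{proof}

\section{Ramification and smooth vectors}\label{sec: ram}

\subsection{Crystalline lifting rings}
We say that $V$ is \emph{of crystalline origin} if, after a finite extension of $L$, the point $R^\square\rightarrow\OO_L$ defined by some stable lattice factors through Kisin's $\OO$-flat crystalline lifting ring $R^\lambda$~\cite{Ki}, for some pair $\lambda$ of distinct integers.

In this section $\Gamma=\GG/H$ is the Galois group of the cyclotomic $\Z_p$-extension. Its field of norms is $E=\F_p(\!(X)\!)$, with valuation $v_X$, and its Herbrand function is $\psi$. By~\cite[\S3.3]{Wi}, we have $H\cap\GG^\nu=H^{\psi(\nu)}$. Moreover, suppose $E'/E$ comes from a finite Galois extension of $\Q_p$. Then $\GG^\nu$ acts on $E'$ through automorphisms of lower ramification number at least $\psi_{E'/E}(\psi(\nu))$. If $\Gal(E'/E)^c=1$, then $\psi_{E'/E}(s)\geq e(E'/E)(s-c)$, so for $\nu>0$ we have
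\begin{equation}\label{eq: win}
v_X(gx-x)\geq\psi(\nu)-c\qquad(g\in\GG^\nu,\ x\in\OO_{E'}).
\end{equation}

Let $\mathcal X$ be the stack of rank-$2$ \'etale $(\varphi,\Gamma)$-modules. We use the following results of~\cite[4.8.10, 4.8.12, 6.4.4]{EG}. There are closed $p$-adic formal algebraic substacks $\mathcal X^\lambda$ whose pullbacks to the framed deformation rings are given by the $R^\lambda$. Finitely many of them cover $\mathcal X_{\mathrm{red}}$, because every residual representation has a crystalline lift with distinct weights in a fixed interval.

\begin{prop}\label{prop: ram}
An absolutely irreducible two-dimensional $V$ over $L$ is finitely ramified if and only if it is of crystalline origin.
\end{prop}
\begin{proof}
Let $\Lambda\subset V$ be a stable lattice, put $\Lambda_n:=\Lambda/u^n$, and let $E_n/E$ be the splitting field of $\Lambda_n|_H$.

Suppose that $V$ is finitely ramified. There is an integer $c\geq0$ with $\Gal(E_n/E)^c=1$ for all $n$. Put $b:=c+1$. Then $X^b$ lies in the different of $E_n/E$, and hence in the trace of $\OO_{E_n}$. Set
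\[ \fM_n:=(\Lambda_n\otimes_{\F_p}\OO_{E_n})^H,\qquad\fM:=\varprojlim_n\fM_n. \]
The bound on the different shows that $X^b$ kills the cokernel of $\OO_{E_n}\otimes\fM_n\rightarrow\Lambda_n\otimes\OO_{E_n}$. The bound on the trace shows that $X^b$ kills $H^1$ of every semilinear $\OO_{E_n}$-representation of $\Gal(E_n/E)$. So the image of $\fM_{n'}\rightarrow\fM_n$ contains $X^b\fM_n$ for all $n'\geq n$. By compactness, so does the image of $\fM$.

The module $\fM$ is $u$-torsion-free, and $\fM/u^n$ injects into $\fM_n$. Thus $\fM/u$ is a lattice in $\fM_1[1/X]$, and $\fM$ is free of rank $2$ over $\OO_L[\![X]\!]$. Let $Y_n$ be the matrix expressing a basis of $\fM$ in terms of a basis of $\Lambda$, modulo $u^n$. Then $Y_n$ and $X^{2b}Y_n^{-1}$ are integral.

The matrix of $\varphi$ is $Y_n^{-1}\varphi(Y_n)$ modulo $u^n$, so its inverse has poles of order at most $2pb$, independently of $n$. For $\nu$ large and $g\in\GG^\nu$, the matrix of $g$ is $Y_n^{-1}g(Y_n)$. By~\eqref{eq: win}, it tends $X$-adically to $1$ as $\nu\rightarrow\infty$, uniformly in $n$. The image of $\GG^\nu$ in $\Gamma$ is open, so $\fM[1/X]$ is an \'etale $(\varphi,\Gamma)$-module with coefficients in the \emph{discrete} ring $\OO_L$.

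We obtain a morphism $\Spec\OO_L\rightarrow\mathcal X$. Since $\OO_L$ is a domain, it factors through $\mathcal X_{\mathrm{red}}$, and then through some $\mathcal X^\lambda$. Completing at $u$ shows that $\Lambda$ defines a point of $R^\lambda$.

Conversely, suppose that $\Lambda$ defines a point of $R^\lambda$. The special fiber of $\mathcal X^\lambda$ is an algebraic stack, so the compatible points $\Lambda_n$ come from an $\OO_L$-point. This is an \'etale $\varphi$-module over the principal ideal domain $\OO_L(\!(X)\!)$. Choose a basis and scale it by a power of $X$. We find an integer $h$ such that, for every $n$, the dual of $\Lambda_n|_H$ is the space of solutions of
\[ x^{(p)}=xC_n, \]
where $x$ is a row vector, $x^{(p)}$ is its entrywise $p$th power, and both $C_n$ and $X^hC_n^{-1}$ have entries in $\F_p[\![X]\!]$.

We now apply Fontaine's method. Fix an integer $m>\max(1,ph/(p-1))$. Non-zero solutions have valuation at most $h/(p-1)<m-h$. A vector with error $r=x^{(p)}-xC_n$ divisible by $X^m$ is congruent modulo $X^{m-h}$ to an exact solution, since $e\mapsto(r+e^{(p)})C_n^{-1}$ is a contraction on vectors divisible by $X^{m-h}$.

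Let $E'/E$ be finite. An $\OO_E$-algebra map $\OO_{E_n}\rightarrow\OO_{E'}/X^m$ preserves valuations less than $m$, so it produces a full set of solutions in $E'$. Hence $E_n$ embeds in $E'$. By~\cite[Proposition 1.5]{Fo}, the ramification of $E_n/E$ is bounded in terms of $m$ alone.

Thus $H\cap\GG^\nu$ acts trivially on $V$ for some $\nu>0$. This group contains $[\GG,\GG^\nu]$, so the pro-$p$ group $\GG^\nu$ acts by a character. The square of the character is $\det V$, which is tamely ramified. The character is therefore trivial, also when $p=2$, since $L$ has characteristic $p$.
\end{proof}

\subsection{Smooth vectors}
Let $\sigma$ be an irreducible representation of $K$ over $\F_p$, extended to $KZ$ with $p$ acting trivially. The compact induction $\ind\sigma$ is free over its Hecke algebra $\F_p[T]$. For $\overline a\in\overline\F_p$, the quotient $\ind\sigma/(T-\overline a)$ has finite length. Its image under $\mathrm V$ has dimension $1$ if $\overline a\neq0$. If $\overline a=0$, the quotient is irreducible and its image is irreducible of dimension $2$ (\cite{BL}, \cite{Br}, \cite{Co2}). For $a\in\OO_L$, let $\Pi(\sigma,a)$ be the Banach representation whose unit ball is the $u$-adic completion of $(\ind\sigma\otimes\OO_L)/(T-a)$.

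The following statement contains Theorem~\ref{B}.

\begin{thm}\label{thm: smooth}
For $V$ absolutely irreducible of dimension $2$ over $L$, the following are equivalent:
\begin{enumerate}
\item $\Pi(V)$ has a non-zero smooth vector;
\item after a finite extension of $L$, $\Pi(V)$ is an unramified twist of some $\Pi(\sigma,a)$ with $|a|<1$;
\item $V$ is of crystalline origin;
\item $V$ is finitely ramified.
\end{enumerate}
\end{thm}
\begin{proof}
We know that (3) and (4) are equivalent.

Assume (1). After a finite extension and an unramified twist, $p\in Z$ acts trivially. For some $\sigma$, the space $\Hom_K(\sigma,\Pi(V))$ is non-zero. It is finite-dimensional by admissibility, and $T$ preserves a lattice in it. After a further extension, an eigenvector gives a surjection $\Pi(\sigma,a)\rightarrow\Pi(V)$ with $a\in\OO_L$. Comparing dimensions after applying $\VV$ shows that $|a|<1$. Then $\Pi(\sigma,a)$ is irreducible, so (2) holds.

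Assume (2). Unramified characters and powers of $\eps$ lift to families of crystalline characters over $\OO[\![u]\!]$. So we may suppose that $\Pi(V)=\Pi(\Sym^r\F_p^2,a)$ with $0\leq r\leq p-1$. The operator $T$ lifts to $\ind\Sym^r\OO^2$~\cite{Br}. Since it is injective modulo $\varpi$, the completion of
\[ (\ind\Sym^r\OO^2\otimes\OO[\![s]\!])/(T-s) \]
is a flat deformation over $\OO[\![s]\!]$ of an irreducible representation. Colmez's functor turns it into a rank-$2$ family of Galois representations. Its characteristic $0$ specializations are crystalline of fixed distinct weights, by Theorem~\ref{thm: char 0}. They are Zariski dense, so the family is a point of some $R^\lambda$. Setting $\varpi=0$ and $s=a$ gives (3).

Assume (3). The determinant over $R^\lambda$ is an unramified twist of a power of $\eps$. Adjoin a square root of the unramified character and twist by its inverse. We obtain a family over an $\OO$-flat ring, with constant determinant $\zeta\eps$, whose characteristic $0$ points are crystalline of weights $\lambda$. One of its points is an unramified twist of $V$, by which we may replace $V$.

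Let $W\subset W_\lambda$ be a $K$-stable lattice. The $R$-module $P\otimes_{\OO[\![K]\!]}W$ is finite, and its fiber at a point $z$ is dual to $\Hom_K(W,\Pi_z)$. By Theorem~\ref{thm: char 0}, its support contains the absolutely irreducible characteristic $0$ points of our family. By Lemma~\ref{lemma: closure}, it contains $z=\tr V$. Since $W/\varpi$ is smooth, $\Pi_z$ has a non-zero smooth vector. So one of its constituents does, and (1) follows from Proposition~\ref{prop: fibers}.
\end{proof}

\section{Principal series and triangulations}\label{sec: tri}

\subsection{Set-up}
Assume from now on that $p\geq3$. A function on $\Z_p$ with values in a coefficient field is \emph{locally analytic} if its Mahler coefficients decay geometrically. In characteristic $0$ this is the usual notion. For $\delta=(\delta_1,\delta_2)$, the space $B(\delta)$ consists of the $f\in\Ind(\delta_2\otimes\delta_1\eps^{-1})$ such that
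\[ x\mapsto f\left(\left(\begin{smallmatrix}0&1\\1&-x\end{smallmatrix}\right)g\right) \]
is locally analytic on $\Z_p$ for all $g\in G$.

We use the following results. In the first two, $F$ has characteristic $0$, and we call $\delta$ \emph{generic} if the weight of $\delta_1/\delta_2$ is not an integer. See~\cite{Co1}, \cite{Co3}, \cite{Co4}, \cite{LXZ}.
\begin{enumerate}
\item[(a)] If $\delta$ is generic, $\delta_1\delta_2$ is unitary and $|\delta_1(p)|<1$, there is an absolutely irreducible $V$ over $F$ satisfying~\eqref{eq: tri}.
\item[(b)] If $\delta$ is generic and $V$ is absolutely irreducible, then~\eqref{eq: tri} holds if and only if $\Hom_G(B(\delta),\Pi(V))\neq0$.
\end{enumerate}
The next three come from~\cite{Be1}, \cite{Be2}, with~\cite{Ke} for the bound on slopes.
\begin{enumerate}
\item[(c)] Let $\mathcal V$ be a representation of $\GG$ on a finite projective module over a pseudoaffinoid algebra $A$, and let $\eta:\Q_p^\times\rightarrow A^\times$ be a character. The set of maximal points $z$ with $\Hom(\Drig(\mathcal V_z),\Rob(\eta_z))\neq0$ is Zariski closed. (By Tate duality, it is the support of a finite module $H^2$.)
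\item[(d)] Over $L$, a non-zero map from a $(\varphi,\Gamma)$-module to $\Rob(\eta)$ is surjective. We have $H^0(\Rob(\eta))=0$ for $\eta\neq1$, and $\dim H^1(\Rob(\eta))=1$ for $\eta\neq1,\eps$.
\item[(e)] Over $L$, the functor $\Drig$ is fully faithful. If $\Rob(\eta)$ embeds in $\Drig(V)$, then $|\eta(p)|\leq1$.
\end{enumerate}

\subsection{A compact operator}
We build spaces of overconvergent forms from $P$, as is done in characteristic $0$ for generic blocks in~\cite{LTXZ}. Let $K'\subset K$ be the subgroup of matrices with determinant in $\mu_{p-1}$, so that $K=K'\times(1+p\Z_p)$. Let $I\subset K$ be the upper-triangular Iwahori subgroup and put $I':=I\cap K'$. The next lemma follows the argument of~\cite[\S5]{Pa3}.

\begin{lemma}\label{lemma: y}
There is $y\in\m_R$ such that $P$ is finitely generated and projective over $\OO[\![y]\!][\![K']\!]$.
\end{lemma}
\begin{proof}
The module $P$ is projective over $\OO[\![K']\!]$, by~\cite[Corollary 3.10]{EP} and~\cite[\S5]{Pa1}. Let $\sigma$ be an irreducible representation of $K$ over $k$, compatible with $\zeta$ and extended to $KZ$ by $\zeta$. The finite $R$-module $M_\sigma:=P\otimes_{\OO[\![K]\!]}\sigma$ is dual to
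\[ \Hom_G(\ind\sigma,P^\vee)=\varinjlim_{0\neq f\in k[T]}\Hom_G(\ind\sigma/f,P^\vee). \]
This is a divisible $k[T]$-module, since $P^\vee$ is injective and $\ind\sigma$ is free over $k[T]$. Each term is finite, and only finitely many irreducible $f$ contribute; let $f_0$ be their product. Then $M_\sigma$ is $f_0$-adically complete and $f_0$-torsion-free, and $M_\sigma/f_0$ is finite.

The largest finite $R$-submodule of $M_\sigma$ is $T$-stable, so it is zero. Also $\m_RM_\sigma\supset f_0^NM_\sigma$ for some $N$, so $M_\sigma/\m_R^j$ has length $O(j)$ and $\dim M_\sigma\leq1$. Choose $y\in\m_R$ outside the associated primes of the finitely many $M_\sigma$. Over $\OO[\![y]\!][\![K']\!]$ we then have $\mathrm{Tor}_1(P,\sigma)=M_\sigma[y]=0$, and $P\otimes\sigma=M_\sigma/y$ is finite. For the other simple modules both groups vanish. The lemma follows.
\end{proof}

Let $A$ be a pseudoaffinoid algebra with a continuous map $\OO[\![y]\!]\rightarrow A$ and a character $\kappa:\Z_p^\times\rightarrow A^\times$. We consider pairs $\delta$ with $\delta_1|_{\Z_p^\times}=\kappa$ and $\delta_1\delta_2=\zeta\eps$. The elements of $B(\delta)$ supported on $\Z_p\subset\mathbf P^1(\Q_p)$ form an $I$-module $\mathscr A$ which depends only on $\kappa$. By~\cite[\S3]{JN}, its dual is an inverse limit of orthonormalizable Banach $A$-modules $\mathcal D^r$ with continuous $I$-action. Their formation commutes with specialization, and pushforward along $x\mapsto j+px$ is compact and improves the radius $r$. Put
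\[ S_A:=\Hom_{\OO[\![y]\!][\![I']\!]}(P,\mathcal D^r). \]
By Lemma~\ref{lemma: y}, this is a direct summand of a finite sum of copies of $\mathcal D^r$. It carries an action of $R$. With $g_j:=\left(\begin{smallmatrix}p&j\\0&1\end{smallmatrix}\right)$, define a compact operator commuting with $R$ by
\[ (Uf)(m)(\phi):=\sum_{j=0}^{p-1}f(g_j^{-1}m)\bigl(\phi(j+p\,\cdot)\bigr). \]

\begin{lemma}\label{lemma: U}
Let $A=F$ be a coefficient field, and let $z:R\rightarrow\OO_F$ extend the given map on $\OO[\![y]\!]$. Then $\Hom_G(B(\delta),\Pi_z)$ is the subspace of $S_F$ on which $R$ acts by $z$ and $U$ acts by $\delta_1(p)$.
\end{lemma}
\begin{proof}
The matrix $s=\left(\begin{smallmatrix}0&1\\p&0\end{smallmatrix}\right)$ normalizes $I$, and $B(\delta)=\mathscr A\oplus s\mathscr A$. So an $I$-map $f:\mathscr A\rightarrow\Pi_z$ extends uniquely to a map on $B(\delta)$ commuting with $I$ and $s$. As a $K$-module, $B(\delta)$ is induced from $s\mathscr A$, with coset representatives $1$ and $g_js^{-1}$. Since $K$ and $s$ generate $G$, the extension is $G$-equivariant if and only if $f(g_j\phi)=g_jf(\phi)$ for all $j$ and all $\phi\in\mathscr A$.

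We have $(g_j\phi)(x)=\delta_1(p)\phi((x-j)/p)$. The condition therefore reads
\[ \delta_1(p)f(\phi)=\sum_jg_jf\bigl(\phi(j+p\,\cdot)\bigr). \]
Viewing $f$ as a pairing $P\times\mathscr A\rightarrow F$, this is $Uf=\delta_1(p)f$. Finally, an eigenvector in $S_F$ with non-zero eigenvalue takes values in every $\mathcal D^{r}$, so it defines such a pairing.
\end{proof}

\begin{lemma}\label{lemma: closed}
Suppose given a continuous map $\tau:R\rightarrow A$ and a pair $\delta$ over $A$ with $\delta_1\delta_2=\zeta\eps$. The set of maximal points $z$ of $A$ with $\Hom_G(B(\delta_z),\Pi_z)\neq0$ is Zariski closed.
\end{lemma}
\begin{proof}
Since $U$ is compact, the cokernel $C$ of $1-\delta_1(p)^{-1}U$ on $S_A$ is a finite $A$-module. Over a field, Riesz theory shows that the kernel and cokernel of this operator have the same systems of $R$-eigenvalues. By Lemma~\ref{lemma: U}, our set is the support of $C/\sum_{r\in R}(r-\tau(r))C$.
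\end{proof}

\subsection{Trianguline representations}
After a twist, we may assume that $L=k(\!(u)\!)$ and that $\delta_1\delta_2$ is the image of $\zeta\eps$. Lift $\delta_1|_{\Z_p^\times}$ to a character $\kappa:\Z_p^\times\rightarrow\OO[\![u]\!]^\times$ with $\kappa(1+p)\notin\OO$. The weight of $\kappa$ is a non-constant analytic function on the open unit disk. So outside a countable set of points of the disk, every pair with product $\zeta\eps$ whose first member extends the specialization of $\kappa$ is generic.

\begin{prop}\label{prop: only if}
If $V$ is absolutely irreducible and $\Hom_G(B(\delta),\Pi(V))\neq0$, then~\eqref{eq: tri} holds.
\end{prop}
\begin{proof}
Comparing central characters gives $\det V=\delta_1\delta_2$. Put $x:=\tr V$ and lift $x(y)$ to $u\OO[\![u]\!]$. Together with $\kappa$, this defines $S_A$ over the one-dimensional regular domain
\[ A:=\OO[\![u]\!]\langle\varpi/u\rangle[1/u], \]
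whose point $\varpi=0$ has residue field $L$. Since $\Pi(V)$ embeds in $\Pi_x$, the eigensystem $(x,\delta_1(p))$ occurs in $S_L$.

By~\cite[\S2]{JN}, after replacing $A$ by a connected affinoid neighborhood of this point, $S_A$ has a bounded-slope summand $N$ whose specialization contains this eigensystem. The module $N$ is finite projective and $R$-stable, and $U$ is invertible on it. The $A$-subalgebra of $\End_A(N)$ generated by $R$ and $U$ is finite and torsion-free. Let $A'$ be the normalization of one of its components through $(x,\delta_1(p))$. It is a Dedekind domain, finite and surjective over $A$. The map $R\rightarrow A'$ is continuous, because an element of $S_A$ is continuous on $P$ and is determined by finitely many of its values.

Define $\delta'$ over $A'$ by $\delta_1'|_{\Z_p^\times}=\kappa$, $\delta_1'(p)=U$ and $\delta_1'\delta_2'=\zeta\eps$. By Lemma~\ref{lemma: U}, $\Hom_G(B(\delta'_z),\Pi_z)\neq0$ at every maximal point $z$ of $A'$. There are uncountably many such points. All but countably many have characteristic $0$, with $\delta_z'$ generic and $V_z$ irreducible. At those points, Proposition~\ref{prop: fibers} and (b) give a non-zero map $\Drig(V_z)\rightarrow\Rob(\delta'_{2,z})$.

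Let $\mathcal V$ be the quotient of $\check{\mathrm V}(P)\otimes_RA'$ by its torsion. It is finite projective, and it is non-zero by Proposition~\ref{prop: fibers}. Wherever $V_z$ is irreducible, $\mathcal V_z$ is a direct sum of copies of $V_z$. Applying (c) to $\mathcal V$, we obtain a non-zero map $\Drig(V)\rightarrow\Rob(\delta_2)$. It is surjective by (d), and taking determinants identifies its kernel with $\Rob(\delta_1)$.
\end{proof}

For the converse, we approximate $L$ by highly ramified $p$-adic fields.

\begin{prop}\label{prop: exists}
If $\delta_1\delta_2$ is unitary and $|\delta_1(p)|<1$, there is an absolutely irreducible $V$ over $L$ which satisfies~\eqref{eq: tri} and has $\Hom_G(B(\delta),\Pi(V))\neq0$.
\end{prop}
\begin{proof}
Lift $\delta_1(p)$ to an element of $u^i\OO[\![u]\!]^\times$, where $i\geq1$. With $\kappa$, this gives a pair $\widetilde\delta$ over $\OO[\![u]\!][1/u]$ with product $\zeta\eps$. For $n\geq1$ and $c_n\in\OO^\times$, put
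\[ \OO_n:=\OO[\![u]\!]/(\varpi-c_nu^n). \]
This is a discrete valuation ring of characteristic $0$ with uniformizer $u$, and $\OO_n/u^n=\OO_L/u^n$. There are uncountably many choices of $c_n$, so we may choose it so that the specialization $\delta^{(n)}$ of $\widetilde\delta$ is generic. By (a), $\delta^{(n)}$ is the parameter of a representation $\rho_n:\GG\rightarrow\GL_2(\OO_n)$.

For each $m$ there are only finitely many homomorphisms $\GG\rightarrow\GL_2(\OO_L/u^m)$. Passing to a subsequence, we may assume that the $\rho_n$ have the same reduction, and that $\rho_n$ modulo $u^m$ is eventually constant for every $m$. The limit is a representation $\rho:\GG\rightarrow\GL_2(\OO_L)$; let $V:=\rho[1/u]$.

Let $R^\square$ be the framed deformation ring of the common reduction, with determinant $\zeta\eps$. Let $r_1,\ldots,r_l$ generate its maximal ideal, and put
\[ A_0:=R^\square[\![u]\!]\langle r_1/u,\ldots,r_l/u\rangle,\qquad A:=A_0[1/u]. \]
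The representations $\rho_n$ and $\rho$ define maximal points $z_n$ and $z$ of the pseudoaffinoid algebra $A$. For $f\in A_0$ and $m\geq1$, we have $f(z_n)\equiv f(z)\pmod{u^m}$ for all large $n$. Indeed, this holds on $R^\square[\![u]\!]$ for every $m$, hence for the $r_j/u$, and hence on $A_0$. It follows that a Zariski closed set containing all the $z_n$ contains $z$.

Applying this to the closed set in (c), and then using (d), we obtain~\eqref{eq: tri} for $V$. Suppose $V$ contained a character $\eta$ over some finite extension. Then $\Rob(\eta)$ would map non-trivially to $\Rob(\delta_1)$ or $\Rob(\delta_2)$, so $\eta$ would equal $\delta_1$ or $\delta_2$ by (d). Neither is unitary, so $V$ is absolutely irreducible.

Finally, enlarge $k$ as needed to define $P$. By (b), the $z_n$ lie in the closed set of Lemma~\ref{lemma: closed}. Hence $\Hom_G(B(\delta),\Pi_z)\neq0$. By Proposition~\ref{prop: fibers}, every constituent of $\Pi_z$ is $\Pi(V)$, so $\Hom_G(B(\delta),\Pi(V))\neq0$.
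\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
One implication is Proposition~\ref{prop: only if}. Suppose conversely that $V$ is absolutely irreducible and satisfies~\eqref{eq: tri}. Then $\delta_1\delta_2=\det V$ is unitary. By (e) we have $|\delta_1(p)|\leq1$, and equality would make $\delta_1$ a subrepresentation of $V$. So $|\delta_1(p)|<1<|\delta_2(p)|$, and (e) shows that~\eqref{eq: tri} is non-split.

By (d), there is only one non-split extension of $\Rob(\delta_2)$ by $\Rob(\delta_1)$ up to isomorphism. By full faithfulness, $\delta$ therefore determines $V$. So $V$ is the representation constructed in Proposition~\ref{prop: exists}, which gives both the other implication and the last assertion.
\end{proof}

\end{document}
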